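\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mf}[1]{\mathbf{#1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Optimal partitions with long-range interactions:\\ uniform Lipschitz estimates without monotonicity formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minimize the sum of the first Dirichlet eigenvalues of $k$ open subsets of a domain, subject to the condition that their mutual distances are at least $r$. Soave, Tavares and Zilio proved that the normalized eigenfunctions of the optimal sets are Lipschitz continuous uniformly as $r\to0^+$. We give a short, self-contained proof of their theorem, with an explicit constant.

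The argument consists of a doubling of variables and one energy comparison. It needs no monotonicity formula, no blow-up, and not even the Lipschitz continuity for fixed $r$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $N,k\ge2$ and a smooth bounded domain $\Omega\subset\R^N$. For $r\ge0$, let $\mathcal P_r(\Omega)$ be the family of $k$-tuples $(\omega_1,\dots,\omega_k)$ of nonempty, pairwise disjoint open subsets of $\Omega$ with $\dist(\omega_i,\omega_j)\ge r$ for $i\ne j$. When this family is nonempty, set
\[
c_r:=\inf\left\{\sum_{i=1}^k\lambda_1(\omega_i):\ (\omega_1,\dots,\omega_k)\in\mathcal P_r(\Omega)\right\},
\]
where $\lambda_1$ is the first Dirichlet eigenvalue of the Laplacian.

The local problem $r=0$ was studied in \cite{CafLin,CTVfuc,TT}: optimal partitions exist, their eigenfunctions are Lipschitz continuous in $\overline\Omega$, and their interfaces are regular outside a set of codimension two. For $r>0$, Soave, Tavares, Terracini and Zilio \cite{STTZ} obtained existence, an exterior sphere condition of radius $r$, and from it a Lipschitz bound which degenerates as $r\to0^+$. In both cases the problem has an equivalent formulation in terms of functions. Writing
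\[
E(\mf w):=\sum_{i=1}^k\int_\Omega|\nabla w_i|^2,\qquad
\mathcal A_r:=\left\{\mf w\in H^1_0(\Omega,\R^k)\left|\begin{array}{l} w_iw_j=0\text{ a.e. and}\\ \dist(\supp w_i,\supp w_j)\ge r\ \ \forall i\ne j\end{array}\right.\right\},
\]
one has
\begin{equation}\label{eq:relaxed}
c_r=\min\left\{E(\mf w):\ \mf w\in\mathcal A_r,\ \|w_i\|_{L^2(\Omega)}=1\ \forall i\right\}.
\end{equation}
By a \emph{minimizer for $c_r$} we mean any solution of \eqref{eq:relaxed}; the normalized first eigenfunctions of an optimal partition form such a solution.

Soave, Tavares and Zilio \cite[Theorem 1.1]{STZ} showed that minimizers are bounded in the Lipschitz norm independently of $r$. Our aim is an elementary proof of this result, in the following quantitative form. Let $\tau$ solve $-\Delta\tau=1$ in $\Omega$, $\tau=0$ on $\partial\Omega$, and put $\kappa:=\|\nabla\tau\|_{L^\infty(\Omega)}$.

\begin{theorem}\label{thm:main}
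Let $r>0$ be such that $\mathcal P_r(\Omega)\neq\emptyset$, and let $\mf u_r=(u_1,\dots,u_k)$ be any minimizer for $c_r$. Then
\begin{equation}\label{eq:main}
\max_i\|u_i\|_{L^\infty(\Omega)}\le C_N\,c_r^{N/4},\qquad
\max_i\|\nabla u_i\|_{L^\infty(\Omega)}\le\left(4\sqrt{c_r}+\kappa c_r\right)\max_i\|u_i\|_{L^\infty(\Omega)},
\end{equation}
where $C_N$ depends only on $N$. In particular, if $\mathcal P_{\bar r}(\Omega)\ne\emptyset$, there is $C>0$ such that
\[
\|\mf u_r\|_{L^\infty(\Omega)}+\|\nabla\mf u_r\|_{L^\infty(\Omega)}\le C
\]
for all $0<r<\bar r$ and all minimizers $\mf u_r$ for $c_r$.
\end{theorem}

The last assertion follows from \eqref{eq:main} because $c_r\le c_{\bar r}<\infty$, an inequality also used in \cite[Lemma 3.1]{STZ}. More generally, since $c_r\le k|\Omega|\max_i\|\nabla u_i\|_{L^\infty}^2$, the theorem shows that a uniform Lipschitz bound holds on a set of radii exactly when $c_r$ is bounded on that set. We also recover \cite[Corollary 1.2]{STZ}, without using any regularity of the interfaces of the local problem.

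\begin{corollary}\label{cor:limit}
For some $C>0$ and all small $r>0$ we have $c_0\le c_r\le c_0+Cr$. If $r_n\to0^+$ and $\mf u_{r_n}$ is a minimizer for $c_{r_n}$, then a subsequence of $\{\mf u_{r_n}\}$ converges to a Lipschitz minimizer for $c_0$, strongly in $H^1_0(\Omega)$ and in $C^{0,\alpha}(\overline\Omega)$ for all $\alpha\in(0,1)$.
\end{corollary}

The proof in \cite{STZ} is a blow-up at scale $r$. It rests on a one-phase monotonicity formula of Alt--Caffarelli--Friedman type, developed there, and on the formula of Caffarelli, Jerison and Kenig \cite{CJK}. We proceed differently. Given a slope $\ell>0$, we join $u_1$ to the other components by a ramp across the gap between their supports:
\[
s=u_1-\sum_{j\ne1}u_j-\ell\min\{r,\dist(\cdot,\{u_1>0\})\}.
\]
Any $\ell$-Lipschitz function $\psi$ has its sets $\{\psi>0\}$ and $\{\psi<-\ell r\}$ at distance at least $r$. For this reason $\max\{s,\psi\}$ encodes a new configuration which still obeys the distance constraint. Comparing energies, we find that $s$ cannot be crossed from below by a function of slope $\ell$ with large Laplacian (Lemma \ref{lem:comparison}). On the other hand, if the Lipschitz bound fails, then doubling the variables produces just such a function. The radius $r$ enters none of the constants.

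Several ingredients are borrowed. Doubling the variables with a strictly concave modulus is the method of Ishii and Lions \cite{IL}; see \cite{AX} for related two-point gradient estimates. Ara\'ujo, Teixeira and Urbano \cite{ATU} used it in place of a monotonicity formula in a two-phase problem for the infinity Laplacian, and De Silva and Savin \cite{DSS} gave another way to avoid such formulas in local two-phase problems. The functions $u_i-\sum_{j\neq i}u_j$ come from Conti, Terracini and Verzini \cite{CTVind}, and sup-convolutions are a standard source of barriers for free boundaries \cite{CS}. Lemma \ref{lem:comparison} is a calibration argument, of the kind used to show that minimizers are viscosity solutions (see \cite{CEF}). What appears to be new is the ramp, which makes these local tools available under the nonlocal constraint.

Long-range segregation has also been studied for competition--diffusion systems, starting with Caffarelli, Patrizi and Quitalo \cite{CPQ}; see \cite{Chu,CT} for recent work. We do not treat these systems, nor the interior estimate for harmonic maps stated in \cite[Theorem 1.3]{STZ}.

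\subsection*{Notation and structure of the paper}

Functions in $H^1_0(\Omega)$ are extended by zero to $\R^N$, and integrals are over $\R^N$ unless otherwise indicated. We write $t^\pm=\max\{\pm t,0\}$. Where $f$ is of class $C^2$ and $\nabla f\ne0$, we set
\[
\mathcal Lf:=\Delta f-\partial_{\nu\nu}f,\qquad \partial_{\nu\nu}f:=\langle D^2f\,\nu,\nu\rangle,\qquad \nu:=\nabla f/|\nabla f|.
\]
Section \ref{sec:pre} collects elementary facts about minimizers and sup-convolutions. Section \ref{sec:main} contains the energy comparison and the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:limit}.

\section{Preliminary results}\label{sec:pre}

From now on $r>0$ is fixed and $\mf u=(u_1,\dots,u_k)$ is a minimizer for $c_r$. Replacing $u_i$ by $|u_i|$ preserves both minimality and the norms in \eqref{eq:main}, so we assume $u_i\ge0$.

We use two textbook facts on subharmonic functions (see \cite[Chapters 3 and 4]{AG}).
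\begin{itemize}
\item[(S1)] A locally integrable function with nonnegative distributional Laplacian has an upper semicontinuous representative. This representative satisfies the mean value inequality, and at every point it is the limit of its averages over shrinking balls.
\item[(S2)] A continuous function which, at each point, satisfies the mean value inequality on all sufficiently small spheres has nonnegative distributional Laplacian.
\end{itemize}

\subsection{Basic properties of minimizers}
We first remove the $L^2$ constraint.

\begin{lemma}\label{lem:almost}
For every $\mf w\in\mathcal A_r$,
\[
E(\mf u)-E(\mf w)\le2c_r\sum_{j=1}^k\int u_j|w_j-u_j|.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:normalize}
E(\mf w)\ge c_r\min_i\int w_i^2.
\end{equation}
This is trivial if some $w_i$ vanishes, and otherwise follows from \eqref{eq:relaxed} by normalizing each component. Now use $\int w_i^2\ge1-2\int u_i|w_i-u_i|$ and $E(\mf u)=c_r$.
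\end{proof}

The next lemma is essentially known \cite{STTZ,STZ}. We prove it to keep the argument self-contained.

\begin{lemma}\label{lem:basic}
Each $u_i$ is continuous in $\R^N$. Set
\[
\Omega_i:=\{u_i>0\},\qquad A:=\max_i\|u_i\|_{L^\infty},\qquad K:=c_rA.
\]
Then $A\le C_Nc_r^{N/4}$, the function $u_i$ is smooth with $\Delta u_i\ge-K$ in $\Omega_i$, and
\begin{equation}\label{eq:boundary}
u_i(x)\le\kappa K\dist(x,\R^N\setminus\Omega)\qquad\text{for all }x\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\eta\in C_c^\infty(\R^N)$. Apply Lemma \ref{lem:almost} to the vector obtained by replacing $u_i$ with $(u_i-t\eta)^+$, whose Dirichlet integral is at most that of $u_i-t\eta$. Letting $t\to0^+$ gives $-\Delta u_i\le c_ru_i$ in $\R^N$. Thus $u_i(x)e^{\sqrt{c_r}\sigma}$ is subharmonic in $(x,\sigma)\in\R^{N+1}$. The mean value inequality on balls of radius $c_r^{-1/2}$, together with $\|u_i\|_{L^2}=1$, gives $A\le C_Nc_r^{N/4}$. It follows that $u_i+K|x|^2/(2N)$ is subharmonic in $\R^N$, and we choose the representative of $u_i$ given by (S1).

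In the open set $G_i:=\{x\in\Omega:\dist(x,\supp u_j)>r\ \forall j\ne i\}$ all compactly supported variations of $u_i$ respect the distance constraint. Hence $u_i$ solves $-\Delta u_i=\|\nabla u_i\|_{L^2}^2\,u_i$ in $G_i$, and is smooth there. If $z\notin G_i$, then $u_i=0$ a.e.\ in a ball whose closure contains $z$: take a ball outside $\Omega$ if $z\notin\Omega$, and a ball of radius $r$ centered on some $\supp u_j$, $j\neq i$, otherwise. Averaging over shrinking balls centered at $z$ and using upper semicontinuity, we get $u_i(z)\le\frac12u_i(z)$. So $u_i(z)=0$, and $u_i$, being nonnegative and upper semicontinuous, is continuous at $z$.

Finally, the maximum principle in $\Omega_i\subset G_i$ gives $u_i\le K\tau$ there, which implies \eqref{eq:boundary}.
\end{proof}

\subsection{Sup-convolution with cones}
Our barrier will be an envelope of cones of fixed slope.

\begin{lemma}\label{lem:cones}
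Let $f$ be continuous on a nonempty compact set $F\subset\R^N$, let $\ell>0$, and define the $\ell$-Lipschitz function
\[
\psi(y):=\max_{x\in F}\left(f(x)-\ell|x-y|\right),\qquad y\in\R^N.
\]
Let $D\subset\R^N$ be open and $\gamma\in\R$. Suppose that for each $y\in D$ the maximum is attained at an interior point $x\ne y$ of $F$, that $f$ is $C^2$ near $x$, and that $\mathcal Lf(x)>\gamma$. Then $|\nabla\psi|=\ell$ a.e.\ in $D$, and $\Delta\psi\ge\gamma$ in $D$ in the sense of distributions.
\end{lemma}

\begin{proof}
Fix such $y$ and $x$, and let $\nu=(x-y)/|x-y|$. By maximality, $\nabla f(x)=\ell\nu$. Let $P$ be the orthogonal projection onto $\nu^\perp$. For small $h$ we have $|(x+Ph)-(y+h)|=|x-y|-h\cdot\nu$, and therefore
\[
\psi(y+h)\ge f(x+Ph)-\ell|x-y|+\ell\,h\cdot\nu,
\]
with equality at $h=0$. At $h=0$ the right-hand side has gradient $\ell\nu$ and Laplacian $\mathcal Lf(x)>\gamma$. Thus $|\nabla\psi(y)|=\ell$ if $\psi$ is differentiable at $y$, and (S2) applies to $\psi-\gamma|\cdot|^2/(2N)$ in $D$.
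\end{proof}

\section{Uniform bounds}\label{sec:main}

For $i=1,\dots,k$, consider the bounded continuous functions
\[
\hat u_i:=u_i-\sum_{j\ne i}u_j,\qquad\rho_i:=\min\{r,\dist(\cdot,\Omega_i)\}.
\]
Note that $\rho_i$ is $1$-Lipschitz, that $\rho_i=0$ on $\overline{\Omega_i}$, and that $\rho_i=r$ on $\overline{\Omega_j}$ for $j\ne i$. The following energy comparison is the heart of the proof.

\begin{lemma}\label{lem:comparison}
Let $\ell>0$ and $s:=\hat u_1-\ell\rho_1$. Let $\psi:\R^N\to\R$ be $\ell$-Lipschitz, with $\psi\le0$ outside $\Omega$. Assume that $D:=\{\psi>s\}$ is bounded and nonempty, that $|\nabla\psi|=\ell$ a.e.\ in $D$, and that $\Delta\psi\ge\gamma$ in $D$ in the sense of distributions, for some $\gamma\in\R$. Then $\gamma\le2K$.
\end{lemma}

\begin{proof}
Define nonnegative continuous functions in $H^1_0(\Omega)$ by
\[
w_1:=\max\{u_1,\psi^+\},\qquad w_j:=\min\{u_j,(\psi+\ell r)^-\}\quad(j\ge2).
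\]
Their positivity sets are $\Omega_1\cup\{\psi>0\}$ and $\Omega_j\cap\{\psi<-\ell r\}$. Since $\psi$ is $\ell$-Lipschitz, these sets are at mutual distance at least $r$, so $\mf w\in\mathcal A_r$.

Write $\hat u:=\hat u_1$ and $\hat w:=w_1-\sum_{j\ge2}w_j$, and let $T(t):=t^+-(t+\ell r)^-$. As $s^+=u_1$ and $(s+\ell r)^-=\sum_{j\ge2}u_j$, and the $u_j$ have disjoint supports, we have
\[
\hat u=T(s),\qquad\hat w=T(\max\{s,\psi\}).
\]
Thus $\hat w=\hat u$ outside $D$ and $\hat w=T(\psi)$ in $D$. Moreover $\hat w-\hat u=\sum_i|w_i-u_i|$. The function
\[
\zeta:=(\psi-s)^++\hat w-\hat u
\]
is continuous, belongs to $H^1(\R^N)$, is positive in $D$ and vanishes elsewhere. Hence $\zeta\in H^1_0(D)$.

We claim that, a.e.\ in $D$,
\begin{equation}\label{eq:calibration}
|\nabla\hat u|^2+\ell^2\ge\nabla\psi\cdot\nabla(\hat u+s),\qquad
|\nabla\hat w|^2+\ell^2=\nabla\psi\cdot\nabla(\hat w+\psi).
\end{equation}
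On $\{\hat u\ne0\}$ the function $\rho_1$ is locally constant, so the first relation reads $|\nabla\hat u|^2+|\nabla\psi|^2\ge2\nabla\psi\cdot\nabla\hat u$. On $\{\hat u=0\}$ we have $\nabla\hat u=0$ a.e., so it reads $\ell^2\ge-\ell\,\nabla\psi\cdot\nabla\rho_1$. Both inequalities are true. The second relation holds because $|\nabla\psi|=\ell$ and $\nabla\hat w=\nabla T(\psi)$ equals either $\nabla\psi$ or $0$ at almost every point of $D$.

Subtracting the two relations in \eqref{eq:calibration} and testing $\Delta\psi\ge\gamma$ with $\zeta$, we obtain
\[
E(\mf u)-E(\mf w)=\int_D\left(|\nabla\hat u|^2-|\nabla\hat w|^2\right)\ge-\int_D\nabla\psi\cdot\nabla\zeta\ge\gamma\int\zeta.
\]
By Lemma \ref{lem:almost}, the left-hand side is at most $2K\int(\hat w-\hat u)\le2K\int\zeta$. Since $\int\zeta>0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first bound in \eqref{eq:main} is part of Lemma \ref{lem:basic}. For the second one we use the modulus
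\[
g(t):=\kappa Kt+2A\left(1-\left[(1-\sqrt{c_r}\,t)^+\right]^2\right).
\]
It is concave and $C^1$, with $g(0)=0$, $g'\ge\kappa K$ and $g'(0)=(4\sqrt{c_r}+\kappa c_r)A$. Near any point $t$ with $g(t)<2A$ it is smooth, and $g''=-4K$ there. Set
\[
\Phi_i(x,y):=u_i(x)-\hat u_i(y)-g\big(|x-y|-\rho_i(y)\big),\qquad x\in\overline{\Omega_i},\ y\in\R^N;
\]
the argument of $g$ is nonnegative. It is enough to show that $\Phi_i\le0$ for every $i$. Indeed, since $\hat u_i\le u_i$, this gives $u_i(x)-u_i(y)\le g'(0)|x-y|$ for $x\in\overline{\Omega_i}$, and the same inequality is trivial for $x\notin\overline{\Omega_i}$.

Suppose, for a contradiction, that $M:=\max_i\sup\Phi_i>0$. As $\Phi_i\to-\infty$ when $|y|\to\infty$, we have $M=\Phi_i(x_0,y_0)$ for some $i$, $x_0$ and $y_0$.

\smallskip
\noindent\emph{Step 1) We may assume that $i=1$ and $x_0\in\Omega_1$.} If $u_i(x_0)=0$, then $M>0$ forces $y_0\in\Omega_j$ for some $j\ne i$. In this case $\rho_i(y_0)=\rho_j(x_0)=r$ and $\hat u_j(x_0)=0$, so that
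\[
\Phi_j(y_0,x_0)=u_j(y_0)-g(|x_0-y_0|-r)=\Phi_i(x_0,y_0)=M.
\]
We then replace $(i,x_0,y_0)$ with $(j,y_0,x_0)$. In either case, we relabel the components so that $i=1$.

\smallskip
\noindent\emph{Step 2) We have $\mathcal Lu_1(x_0)\ge3K$.} Since $\Phi_1(x,x)=0$, the points $x_0$ and $y_0$ are distinct. Put
\[
\nu:=\frac{x_0-y_0}{|x_0-y_0|},\qquad t_0:=|x_0-y_0|-\rho_1(y_0),\qquad\ell:=g'(t_0)\ge\kappa K.
\]
From $M>0$ we get $g(t_0)<2A$, and hence $g''(t_0)=-4K$. The function $\Phi_1(\cdot,y_0)$ has an interior maximum at $x_0$, so $\nabla u_1(x_0)=\ell\nu$ and $\partial_{\nu\nu}u_1(x_0)\le-4K$. Together with $\Delta u_1\ge-K$, this proves the claim.

The function $f(x):=u_1(x)-|x-x_0|^4$ has the same gradient and Hessian as $u_1$ at $x_0$. We can therefore fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
B_\delta(x_0)\subset\Omega_1,\qquad\nabla f\ne0\ \text{ and }\ \mathcal Lf>\tfrac52K\ \text{ in }B_\delta(x_0).
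\end{equation}

\smallskip
\noindent\emph{Step 3) Construction of the barrier.} Let $s:=\hat u_1-\ell\rho_1$ and $m:=M+g(t_0)-\ell t_0$. By concavity, $g(t)\le g(t_0)+\ell(t-t_0)$ for all $t$. Taking $t=0$ shows that $m\ge M>0$. Taking $t=|x-y|-\rho_1(y)$ and using $\Phi_1\le M$ gives
\begin{equation}\label{eq:linear}
u_1(x)-\ell|x-y|\le s(y)+m\qquad\text{for all }x\in\overline{\Omega_1},\ y\in\R^N,
\end{equation}
with equality at $(x_0,y_0)$. Choose $0<\eps<\min\{m,\delta^4\}$, and define
\[
\psi(y):=\max_{x\in\overline{\Omega_1}}\left(f(x)-\ell|x-y|\right)-m+\eps,\qquad D:=\{\psi>s\}.
\]
We check the hypotheses of Lemma \ref{lem:comparison}. The function $\psi$ is $\ell$-Lipschitz. It is negative outside $\Omega$, by \eqref{eq:boundary} and the inequalities $\ell\ge\kappa K$ and $\eps<m$. The open set $D$ is bounded because $\psi\to-\infty$ at infinity, and it contains $y_0$ because $\psi(y_0)\ge s(y_0)+\eps$.

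Now let $y\in D$, and let $x$ attain the maximum defining $\psi(y)$. By \eqref{eq:linear},
\[
s(y)<\psi(y)\le s(y)-|x-x_0|^4+\eps,
\]
so $x\in B_\delta(x_0)$. Also $x\ne y$, for otherwise $y\in\Omega_1$ and $\psi(y)<u_1(y)=s(y)$. By \eqref{eq:delta} and Lemma \ref{lem:cones}, we have $|\nabla\psi|=\ell$ a.e.\ in $D$ and $\Delta\psi\ge\frac52K$ in $D$.

Lemma \ref{lem:comparison} now gives $\frac52K\le2K$, which is absurd since $K>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Clearly $c_0\le c_r$. By \cite{CafLin,CTVfuc,TT}, there is a minimizer $\mf v$ for $c_0$ with nonnegative components which are $L$-Lipschitz in $\R^N$, for some $L>0$. Let $w_i:=(v_i-Lr)^+$. If $w_i(x)>0$ and $w_j(y)>0$ with $i\ne j$, then $v_i(x)>Lr$ and $v_i(y)=0$, so $|x-y|>r$. Thus $\mf w\in\mathcal A_r$. Since $E(\mf w)\le c_0$ and $\int w_i^2\ge1-2Lr\int v_i$, inequality \eqref{eq:normalize} gives
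\[
c_r\left(1-2L|\Omega|^{1/2}r\right)\le c_0,
\]
which proves the first assertion.

By Theorem \ref{thm:main}, a subsequence of $\{\mf u_{r_n}\}$ converges to a Lipschitz function $\mf u_0$, weakly in $H^1_0(\Omega)$ and strongly in $C^{0,\alpha}(\overline\Omega)$ for all $\alpha\in(0,1)$. The limit is admissible in \eqref{eq:relaxed} with $r=0$, so $c_0\le E(\mf u_0)\le\lim_nc_{r_n}=c_0$. Hence $\mf u_0$ is a minimizer and the energies converge, which makes the convergence strong in $H^1_0(\Omega)$.
\end{proof}

\end{document}
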